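\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Counting bound states of Schr\"odinger operators\\ using a nonlinear landscape function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove matching upper and lower Lieb--Thirring bounds for every locally integrable potential $V\le0$ in dimensions $d\le3$. The Riesz mean $\sum_j|E_j|^\gamma$ of $-\Delta+V$ is comparable to $\int W^{\gamma+d/2}$, where $W=u^a$ and $u$ solves the nonlinear landscape equation $(-\Delta+V)u=-u^{1+a}$. The constants do not depend on $V$. No Kato, doubling or Harnack condition is assumed, and the coupling constant is the same on both sides, so the bounds remain accurate at weak coupling and at resonances. At the endpoint $\gamma=0$ we show that the number of negative eigenvalues is comparable to the largest number of disjoint balls and annuli that each carry a bound state. Analogous bounds hold for all real potentials in all dimensions, with an arbitrarily small loss in the coupling constant. For the Riesz means, this loss cannot be removed if $d\ge4$ or if $V$ changes sign.
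\end{abstract}

\section{Introduction}

The Lieb--Thirring inequality \cite{LT} controls the negative eigenvalues $E_j$ of $H=-\Delta+V$ on $\R^d$ by the potential:
\begin{equation}\label{eq:LT}
\sum_j|E_j|^\gamma\le L_{\gamma,d}\int_{\R^d}V_-^{\gamma+d/2}.
\end{equation}
It holds for $\gamma\ge\frac12$ if $d=1$, for $\gamma>0$ if $d=2$, and for $\gamma\ge0$ if $d\ge3$. The last endpoint is the Cwikel--Lieb--Rozenblum (CLR) bound; see \cite{FLW}. The right side is blind to rearrangements of $V$, so in general there is no reverse inequality. It is an old problem to replace $V_-$ by an effective potential for which the two sides are comparable.

Fefferman and Phong \cite{Fe} approached it by counting the boxes on which an average of $V_-$ exceeds the kinetic energy of the box. Their method was sharpened by Kerman and Sawyer \cite{KS}. Recently Nursultanov and Rozenblum \cite{NR} obtained two-sided bounds for the Riesz means and for the number of eigenvalues below a strictly negative energy, for $d\ge3$, from an Otelbaev function defined through capacities. These results rest on tests for binding that are accurate up to a constant factor in $V$. In effect, their upper and lower bounds refer to two different coupling constants. This is harmless in the semiclassical regime, but not outside it. In $\R^3$, one of the two operators may have bound states while the other has none. In $\R^2$, a weak potential $\alpha V\le0$ has one eigenvalue, with $\log|E_1|\sim-4\pi/(\alpha\int|V|)$ \cite{Si1}, so a change of coupling changes $E_1$ by an unbounded factor. On the line there are no such effects and more is known \cite{NW,DR,FNR}. A lower bound for the number of eigenvalues in the plane was proved in \cite{GNY}.

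A different effective potential comes from the landscape function of Filoche and Mayboroda \cite{FM}, the solution of $Hu=1$. For $V\ge0$, David, Filoche and Mayboroda \cite{DFM} estimated the counting function by counting boxes on which $1/u$ is small. Bachmann, Froese and Schraven \cite{BFS1} worked in all of $\R^d$ and replaced the boxes by the volume of the sublevel sets of $1/u$, under Kato-type and doubling conditions. In \cite{BFS2} they turned to attractive potentials and proved two-sided Lieb--Thirring bounds from the solution of $(H+M)u_M=1$. The constants there depend on $V$ through Harnack constants of $u_M$. For the effective potential $1/u_M-M$, the upper bound carries the factor $(\sup u_M/\inf u_M)^{2\gamma+d}$, and the lower bound requires a further Harnack hypothesis.

One difficulty is that $M$ must exceed $|E_1|$, so that $u_M$ is tied to a single energy scale. In this paper we let the equation choose the shift locally. We fix $0<a<1$ and solve
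\begin{equation}\label{eq:landscape}
(-\Delta+V+W)u=0,\qquad W=u^a,\qquad u\ge0 .
\end{equation}
Formally, $H$ is then unitarily equivalent to $-u^{-2}\operatorname{div}u^2\nabla-W$. Thus $-u^a$ takes the place of the effective potential $1/u$. Our main result is that, for $d\le3$ and every $V\le0$,
\[
c\int_{\R^d}W^{\gamma+d/2}\le\sum_j|E_j|^\gamma\le C\int_{\R^d}W^{\gamma+d/2},
\]
with constants independent of $V$. In particular, a single scalar equation gives the exponentially small planar eigenvalue above up to a fixed factor. We also settle the endpoint $\gamma=0$, which is left aside in \cite{NR}. For every attractive potential in $\R^3$, the number of negative eigenvalues is determined up to an absolute constant by counting disjoint balls and annuli.

The restriction $d\le3$ is necessary, and it has a simple origin. If $V\le0$, then $u$ is nearly superharmonic at scales below $W^{-1/2}$. Its worst singularity is therefore $|x|^{2-d}$, which is locally square integrable exactly when $d\le3$. In that case $u^2$ is a good weight for the Poincar\'e inequality, however close $V$ is to a resonance. Frank and Seiringer \cite{FS} used this property for the square of a sum of Coulomb potentials in a many-body model. Here we prove it for the solutions of \eqref{eq:landscape}, with arbitrary $V\le 0$.

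Several other ingredients are classical. Equation \eqref{eq:landscape} is a logistic equation \cite{BO}, and we solve it by convexity in $u^2$, as in Thomas--Fermi--von Weizs\"acker theory \cite{BBL}. Lemma~\ref{lm:KO} is an estimate of Keller--Osserman type \cite{Ke,Os}, and Lemma~\ref{lm:poincare} is a two-weight Poincar\'e inequality of the kind studied in \cite{CW}. The subdivision of cubes follows \cite{Ro,Fe}. Partitions adapted to local ground state energies were used on the line in \cite{DR}, and disjoint annuli were used for lower bounds in \cite{GNY}.

\section{Main results}

Throughout, $V\in L^1_{\rm loc}(\R^d)$ and all functions are real valued. Let
\[
q[f]=\int_{\R^d}\big(|\nabla f|^2+Vf^2\big).
\]
We denote by $\cN^V(\mu)$ the supremum of the dimensions of the subspaces of $C_c^\infty(\R^d)$ on which $q[f]<\mu\|f\|_2^2$ for $f\ne0$. For $\gamma>0$ we set
\[
S_\gamma(V)=\gamma\int_0^\infty\cN^V(-t)\,t^{\gamma-1}\,dt .
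\]
If $q$ is bounded below and closable, with associated operator $H$, then $\cN^V(\mu)$ is the rank of $\one_{(-\infty,\mu)}(H)$ and $S_\gamma(V)=\operatorname{tr}H_-^\gamma$. We do not assume this, and all inequalities are understood in $[0,\infty]$.

Fix $a\in(0,1)$ and put
\[
m=1+\frac2a .
\]
The function $u$ is constructed in Section~\ref{sec:existence} as the increasing limit of solutions of \eqref{eq:landscape} with truncated potentials, and $W=u^a$. Dyadic cubes are half-open. We write $r_Q$ for the side of $Q$, and $\lambda Q$ for the concentric open cube of side $\lambda r_Q$. For a dyadic length $r\in2^{\mathbb Z}$, let $\nu_\eps(r)$ be the number of dyadic cubes $Q$ of side $r$ with $\operatorname{ess\,inf}_QW>\eps r^{-2}$.

\begin{theorem}\label{thm:main}
Let $d\le3$ and let $V\le0$ be locally integrable.
\begin{enumerate}
\item For $0<\gamma\le m-\frac d2$,
\begin{equation}\label{eq:main}
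c\int_{\R^d}W^{\gamma+d/2}\le S_\gamma(V)\le C\int_{\R^d}W^{\gamma+d/2}.
\end{equation}
\item There is $\eps>0$ such that, for all dyadic $r$,
\begin{equation}\label{eq:boxes}
\nu_\eps(r)\le C\,\cN^V(-cr^{-2}),\qquad
\cN^V(-r^{-2})\le2^d\sum_{\rho\le r,\ \rho\text{ dyadic}}\nu_\eps(\rho).
\end{equation}
Moreover, for all $E>0$,
\begin{equation}\label{eq:CLR}
\cN^V(-E)\le C\int_{\{W>cE\}}W^{d/2}.
\end{equation}
\end{enumerate}
The positive constants $\eps,c,C$ depend only on $a$ and, in \eqref{eq:main}, on $\gamma$.
\end{theorem}

Every $\gamma>0$ is covered by taking $a$ small. In $\R^3$ the choice $a=\frac12$ covers $0<\gamma\le\frac72$. The potential need not be in the Kato class, nor form bounded with relative bound less than one. The theorem characterizes the attractive potentials with $S_\gamma(V)<\infty$. It also gives a counterpart of the discreteness criterion of \cite{BFS1}.

\begin{cor}\label{cor:discrete}
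Let $d\le3$ and $V\le0$, and let $q$ be bounded below. Then $\cN^V(-E)<\infty$ for all $E>0$ if and only if $\int_{B(x,1)}W\to0$ as $|x|\to\infty$.
\end{cor}

Ekholm and Frank \cite{EF} proved that \eqref{eq:LT} survives, for $\gamma>0$, when the Hardy potential is subtracted from $-\Delta$. For $\gamma>\frac32$ we may subtract any Hardy weight at all.

\begin{cor}\label{cor:hardy}
Let $d=3$ and $\gamma>\frac32$. Let $V_0\le0$ be locally integrable with $-\Delta+V_0\ge0$ on $C_c^\infty(\R^3)$. Then
\[
S_\gamma(V_0-U)\le C_\gamma\int_{\R^3}U^{\gamma+3/2}
\]
for all locally integrable $U\ge0$, where $C_\gamma$ does not depend on $V_0$. This is false for $\gamma<\frac32$.
\end{cor}

The bound \eqref{eq:main} does not extend to $\gamma=0$, because $W$ has a tail of order $|x|^{-2}$ as soon as there is one bound state. To count all the eigenvalues, such tails have to be cut out. We say that an open set $\Omega$ \emph{binds at $\mu$} if $q[f]<\mu\|f\|_2^2$ for some $f\in C_c^\infty(\Omega)$. Let $\cD^V(\mu)$ be the supremum of the cardinalities of families of pairwise disjoint balls and annuli $\{\rho_1<|x-y|<\rho_2\}$ that bind at $\mu$.

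\begin{theorem}\label{thm:count}
Let $d\le3$ and let $V\le0$ be locally integrable. There is an absolute constant $C$ such that, for all $\mu\le0$,
\[
\cD^V(\mu)\le\cN^V(\mu)\le C\,\cD^V(\mu/2).
\]
In particular, the number of negative eigenvalues lies between $\cD^V(0)$ and $C\,\cD^V(0)$.
\end{theorem}

Without the restrictions on dimension and sign, we lose an arbitrarily small fraction of the coupling constant.

\begin{theorem}\label{thm:general}
Let $d\ge1$, let $V\in L^1_{\rm loc}(\R^d)$ be real, and let $0<\theta<1$.
\begin{enumerate}
\item For $0<\gamma\le m-\frac d2$, with $\gamma\ge\frac12$ if $d=1$, and with $c,C$ depending only on $d,a,\gamma$,
\[
c(1-\theta)^{d/2}S_\gamma(\theta V)\le\int_{\R^d}W^{\gamma+d/2}\le C\,S_\gamma(V).
\]
\item For all $\mu\in\R$, we have $\cN^{\theta V}(\theta\mu)\le C_{d,\theta}\,\cD^V(\mu)\le C_{d,\theta}\,\cN^V(\mu)$.
\end{enumerate}
\end{theorem}

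Theorem~\ref{thm:main} and its corollaries are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:count} in Section~\ref{sec:threshold}. The two parts of Theorem~\ref{thm:general} are proved alongside them. In Section~\ref{sec:wells} we show that the upper bound in \eqref{eq:main} fails for attractive potentials in every dimension $d\ge4$, and for sign-changing potentials in every dimension. We do not know the best constants, and we do not decide whether Theorem~\ref{thm:count} extends beyond $d=3$.

\section{The nonlinear landscape function in infinite volume}\label{sec:existence}

In this section $d$ and the sign of $V$ are arbitrary. Let
\[
V_n=V_+-\min(V_-,n)\one_{B(0,n)},
\]
and let $q_n$ be the corresponding form. Then $V_n$ decreases to $V$, and $q_n\to q$ on every finite-dimensional subspace of $C_c^\infty$. Hence
\begin{equation}\label{eq:approx}
\cN^V(\mu)=\sup_n\cN^{V_n}(\mu).
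\end{equation}
On the space $\cH=\{f\in L^{2+a}(\R^d):\nabla f\in L^2,\ V_+f^2\in L^1\}$ consider
\[
J_n[f]=q_n[f]+\frac2{2+a}\int|f|^{2+a}.
\]

\begin{prop}\label{prop:existence}
The functional $J_n$ has a unique nonnegative minimizer $u_n$. It is a weak solution of $(-\Delta+V_n+u_n^a)u_n=0$, and $u_n\le n^{1/a}$ and $u_n\le u_{n+1}$. Moreover,
\begin{align}
q_n[f]+\int u_n^af^2&\ge0&&\text{for }f\in C_c^\infty(\R^d),\label{eq:positive}\\
q_n[\eta u_n]+\int\eta^2u_n^{2+a}&=\int|\nabla\eta|^2u_n^2&&\text{for }\eta\in C_c^1(\R^d).\label{eq:identity}
\end{align}
\end{prop}

\begin{proof}
The negative part of $V_n$ is bounded and compactly supported. So $J_n$ is coercive by H\"older's inequality and weakly lower semicontinuous by Rellich's theorem, and a minimizer exists. It may be taken nonnegative. For $f,g\in\cH$ we have
\begin{equation}\label{eq:convex}
\big|\nabla\sqrt{f^2+g^2}\big|^2\le|\nabla f|^2+|\nabla g|^2 .
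\end{equation}
Thus $J_n$ is strictly convex as a function of $f^2$, which gives uniqueness. Replacing $u_n$ by $\min(u_n,n^{1/a})$ does not increase $J_n$, so $u_n\le n^{1/a}$. Since $V_{n+1}\le V_n$,
\[
J_n[\min(u_n,u_{n+1})]+J_{n+1}[\max(u_n,u_{n+1})]\le J_n[u_n]+J_{n+1}[u_{n+1}].
\]
The two functions on the left are therefore minimizers, and $u_n\le u_{n+1}$ by uniqueness.

For $t>0$, minimality of $u_n$ and \eqref{eq:convex} give
\[
0\le J_n\big[\sqrt{u_n^2+tf^2}\big]-J_n[u_n]\le t\,q_n[f]+\frac2{2+a}\int\Big((u_n^2+tf^2)^{1+a/2}-u_n^{2+a}\Big).
\]
Dividing by $t$ and letting $t\to0$ proves \eqref{eq:positive}. Finally, the Euler--Lagrange equation holds against all test functions in $\cH$, and the choice $\eta^2u_n$ gives \eqref{eq:identity}.
\end{proof}

We define $u=\lim_nu_n$ and $W=u^a$, with values in $[0,\infty]$, and we write $W_n=u_n^a$. Note that $u^{2+a}=W^m$.

Call a dyadic cube $Q$ \emph{deep} if $3Q$ binds at $-r_Q^{-2}$. The parent of a deep cube is deep. The dyadic cubes of side $r$ split into $3^d$ classes, within each of which the cubes $3Q$ are disjoint. Consequently,
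\begin{equation}\label{eq:deep}
\#\{Q\text{ deep}:r_Q=r\}\le3^d\cN^V(-r^{-2}).
\end{equation}

\begin{lemma}\label{lm:KO}
If $Q$ is not deep, then $\int_QW^m\le Cr_Q^{d-2m}$, where $C$ depends only on $d$ and $a$.
\end{lemma}

\begin{proof}
Let $r=r_Q$. Choose $\zeta\in C_c^\infty(3Q)$ with $0\le\zeta\le1$, $\zeta=1$ on $Q$ and $|\nabla\zeta|\le C/r$, and put $\eta=\zeta^m$. The function $\eta u_n$ is bounded, lies in $H^1$, and has compact support in $3Q$. Its mollifications converge in $H^1$ and boundedly almost everywhere, so
\[
q_n[\eta u_n]\ge q[\eta u_n]\ge-r^{-2}\|\eta u_n\|_2^2 .
\]
Let $I=\int\zeta^{2m}u_n^{2+a}$. Since $2m-2=4m/(2+a)$, the identity \eqref{eq:identity} and H\"older's inequality give
\[
I\le Cr^{-2}\int\zeta^{2m-2}u_n^2\le Cr^{-2}I^{2/(2+a)}r^{da/(2+a)} .
\]
Hence $I\le Cr^{d-2m}$. Now let $n\to\infty$.
\end{proof}

If $q$ is bounded below, then small cubes are not deep, and so $u\in L^{2+a}_{\rm loc}$. If in addition $V_+$ is locally bounded, then $u$ solves \eqref{eq:landscape} in the sense of distributions. Indeed, test the equation for $u_n$ with $0\le\varphi\in C_c^\infty$. The term containing $(V_n)_-$ is monotone in $n$, and all the other terms have finite limits.

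\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We begin with the lower bound, which holds for all potentials.

\begin{lemma}\label{lm:lower}
Let $d\ge1$, let $V$ be real, and let $0<\gamma\le m-\frac d2$. Then $\int W^{\gamma+d/2}\le CS_\gamma(V)$. If $q$ is bounded below, then more precisely
\begin{equation}\label{eq:deepsum}
\int W^{\gamma+d/2}\le C\sum_{Q\text{ deep}}r_Q^{-2\gamma}\le C'S_\gamma(V).
\end{equation}
\end{lemma}

\begin{proof}
If $S_\gamma(V)<\infty$, then the monotone integer-valued function $\cN^V(-t)$ vanishes for large $t$. It thus suffices to prove \eqref{eq:deepsum}. Its second inequality follows by summing \eqref{eq:deep} over dyadic $r$.

If $q\ge0$, no cube is deep. As $2m>d$, Lemma~\ref{lm:KO} with $r_Q\to\infty$ gives $W=0$. Otherwise, fix $f\in C_c^\infty$ with $q[f]<0$. This test function shows that every dyadic cube has a deep ancestor. Small cubes are not deep, so the maximal non-deep cubes partition $\R^d$. On each of them, Lemma~\ref{lm:KO} and H\"older's inequality give $\int_QW^{\gamma+d/2}\le Cr_Q^{-2\gamma}$. Each has a deep parent, and \eqref{eq:deepsum} follows.
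\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 1]
The second inequality is Lemma~\ref{lm:lower}. Letting $n\to\infty$ in \eqref{eq:positive} gives $-\Delta+V\ge-W$ on $C_c^\infty$. Hence $-\Delta+\theta V\ge-(1-\theta)\Delta-W$, and the first inequality follows from \eqref{eq:LT}.
\end{proof}

For the upper bound at $\theta=1$ there is no spare kinetic energy, and we have to use the weighted kinetic term. Let $U$ be bounded and let $v>0$ solve $(-\Delta+U)v=0$. Then $v\in C^1\cap W^{2,2}_{\rm loc}$, and integration by parts gives
\begin{equation}\label{eq:gsr}
\int\big(|\nabla f|^2+Uf^2\big)=\int v^2|\nabla(f/v)|^2,\qquad f\in C_c^\infty(\R^d).
\end{equation}

For the rest of this section $d\le3$. We use the weak Harnack inequality \cite[Theorem 8.18]{GT} in the following form. Let $1\le s<3$, and let $0\le v\in H^1(8Q)$ satisfy $-\Delta v+r_Q^{-2}v\ge0$ weakly in $8Q$. Then
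\begin{equation}\label{eq:WH}
\Big(\frac1{|Q|}\int_Qv^s\Big)^{1/s}\le C_s\operatorname*{ess\,inf}_Qv .
\end{equation}
The cases $d=1,2$ follow from $d=3$ by adding dummy variables.

Write $\underline v(Q)=\inf_Qv$, and let $g_Q$ be the mean of $g$ over $Q$. Let $0\le b\le1$ and $\Lambda\ge1$. For a positive continuous function $v$, consider the condition
\begin{equation}\label{eq:RH}
\int_Qv^{2+b}\le\Lambda|Q|\,\underline v(Q)^{2+b}.
\end{equation}
If it holds on $Q$, and $Q'\subset Q$ is dyadic with side $2^{-j}r_Q$, then $\underline v(Q')^{2+b}\le\Lambda2^{jd}\underline v(Q)^{2+b}$. Since $db\le2+b$, this yields
\begin{equation}\label{eq:decay}
r_{Q'}^2\,\underline v(Q')^b\le\Lambda2^{-j}\,r_Q^2\,\underline v(Q)^b .
\end{equation}

\begin{lemma}\label{lm:poincare}
Suppose that \eqref{eq:RH} holds on every dyadic subcube of $Q$, including $Q$. Then, for $g\in C^1(\overline Q)$,
\[
\int_Qv^{2+b}|g-g_Q|^2\le C_\Lambda\,r_Q^2\,\underline v(Q)^b\int_Qv^2|\nabla g|^2 .
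\]
\end{lemma}

\begin{proof}
Let $g_j$ be equal to $g_{Q'}$ on each dyadic $Q'\subset Q$ of side $2^{-j}r_Q$. On such a cube, the ordinary Poincar\'e inequality gives
\[
|g_{j+1}-g_j|^2\le\frac{Cr_{Q'}^2}{|Q'|}\int_{Q'}|\nabla g|^2\le\frac{Cr_{Q'}^2}{|Q'|\,\underline v(Q')^2}\int_{Q'}v^2|\nabla g|^2 .
\]
Multiply by $v^{2+b}$ and integrate over $Q'$. Using \eqref{eq:RH} on $Q'$ and then \eqref{eq:decay}, and summing over $Q'$, we obtain
\[
\int_Qv^{2+b}|g_{j+1}-g_j|^2\le C\Lambda^22^{-j}r_Q^2\,\underline v(Q)^b\int_Qv^2|\nabla g|^2 .
\]
Since $g_j\to g$ uniformly, the claim follows by taking square roots and summing over $j$.
\end{proof}

The next lemma is the key step. It shows that if the effective potential is small at a single point of a cube, then \eqref{eq:RH} holds on that cube, whatever $V\le 0$ may be.

\begin{lemma}\label{lm:harnack}
Let $v\in C^1\cap W^{2,2}_{\rm loc}(\R^d)$ be positive and bounded, with $\Delta v\le v^{1+a}$. Put
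\[
h(Q)=r_Q^2\,\underline v(Q)^a .
\]
There are $\eps_0>0$ and $\Lambda\ge1$, depending only on $a$, such that \eqref{eq:RH} holds with $b=a$ on every dyadic cube with $h(Q)\le\eps_0$.
\end{lemma}

\begin{proof}
Let $p=2+a$, fix $s\in(p,3)$, and let $C_0\ge1$ be a constant for which \eqref{eq:WH} holds with this $s$. For $\lambda>0$, Kato's inequality gives
\[
\Delta\min(v,\lambda)\le\one_{\{v<\lambda\}}\Delta v\le\lambda^a\min(v,\lambda).
\]
Applying \eqref{eq:WH} to $\min(v,\lambda)$, we find that
\begin{equation}\label{eq:weak}
|Q\cap\{v\ge\lambda\}|\le\Big(\frac{C_0\,\underline v(Q)}\lambda\Big)^s|Q|\qquad\text{whenever }\lambda^ar_Q^2\le1 .
\end{equation}

Let $C_1=2^dC_0$, let $T>1$ be a large constant chosen below, and set $\eps_0=(C_1T)^{-a}$. Suppose that $h(Q)\le\eps_0$, and write $\tau=\underline v(Q)$. Let $Q_i$ be the maximal dyadic subcubes of $Q$ with $\underline v(Q_i)>T\tau$. They are proper subcubes, and by continuity they cover $Q\cap\{v>T\tau\}$. By \eqref{eq:weak} with $\lambda=T\tau$,
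\begin{equation}\label{eq:small}
\sum_i|Q_i|\le(C_0/T)^s|Q| .
\end{equation}
The parent $\widehat Q_i$ of $Q_i$ lies in $Q$ and has $\underline v(\widehat Q_i)\le T\tau$. Apply \eqref{eq:weak} to it with $\lambda=C_1T\tau$, which is allowed by the choice of $\eps_0$. We see that $\{v\ge\lambda\}$ fills at most a fraction $2^{-ds}<2^{-d}$ of $\widehat Q_i$, and so does not contain $Q_i$. Hence $\underline v(Q_i)\le C_1T\tau$. Together with \eqref{eq:small}, this gives
\[
h(Q_i)\le(C_0/T)^{2s/d}(C_1T)^ah(Q),\qquad
\sum_i|Q_i|\,\underline v(Q_i)^p\le(C_0/T)^s(C_1T)^p|Q|\tau^p .
\]
As $2s/d>a$ and $s>p$, we can fix $T$ so large that
\[
h(Q_i)\le h(Q),\qquad\sum_i|Q_i|\,\underline v(Q_i)^p\le\tfrac12|Q|\tau^p .
\]
Now
\[
\int_Qv^p\le T^p|Q|\tau^p+\sum_i\int_{Q_i}v^p,
\]
and the argument may be repeated in each $Q_i$. The infimum grows by a factor at least $T$ in each generation and $v$ is bounded, so the process stops after finitely many generations. Summing the geometric series gives \eqref{eq:RH} with $\Lambda=2T^p$.
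\end{proof}

\begin{lemma}\label{lm:upper}
Let $V\le0$. The second inequality in \eqref{eq:boxes} holds for some $\eps>0$ depending only on $a$.
\end{lemma}

\begin{proof}
By \eqref{eq:approx}, it suffices to bound $\cN^{V_n}(-r^{-2})$. If $u_n\equiv0$, then $q_n\ge0$ by \eqref{eq:positive} and there is nothing to prove. Otherwise $v=u_n$ is a nonnegative solution of an equation with bounded potential $V_n+W_n$. So it is positive and lies in $C^1\cap W^{2,2}_{\rm loc}$. Since $V_n\le0$, Lemma~\ref{lm:harnack} applies to it. For $f\in C_c^\infty$ and $g=f/v$, the identity \eqref{eq:gsr} reads
\begin{equation}\label{eq:gsr2}
q_n[f]=\int\big(v^2|\nabla g|^2-v^{2+a}g^2\big).
\end{equation}

Suppose that $h(Q)\le\eps_0/\Lambda$. By Lemma~\ref{lm:harnack} and \eqref{eq:decay}, every dyadic subcube of $Q$ has $h\le\eps_0$ and therefore satisfies \eqref{eq:RH}. Lemma~\ref{lm:poincare} and \eqref{eq:RH} give, with $C_2$ depending only on $a$,
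\begin{equation}\label{eq:local}
\int_Qv^{2+a}g^2\le C_2\,h(Q)\Big(\int_Qv^2|\nabla g|^2+r_Q^{-2}|Q|\,\underline v(Q)^2g_Q^2\Big).
\end{equation}
Note that $|Q|\,\underline v(Q)^2g_Q^2\le\int_Qf^2$. Set $\eps=\min(\eps_0/\Lambda,1/C_2)$.

Partition $\R^d$ into dyadic cubes of side $r$. If such a cube has $h(Q)\le\eps$, then by \eqref{eq:local} its contribution to $q_n[f]+r^{-2}\|f\|_2^2$, written as in \eqref{eq:gsr2}, is nonnegative. Subdivide every other cube dyadically, stopping as soon as $h\le\eps$. This terminates because $v$ is bounded. Each of the resulting cubes is a child of a cube of side at most $r$ with $h>\eps$. As $W_n\le W$, their number is at most $2^d\sum_{\rho\le r}\nu_\eps(\rho)$.

If $g_Q=0$ on each of these cubes, their contributions are nonnegative as well, again by \eqref{eq:local}. Thus $q_n[f]\ge-r^{-2}\|f\|_2^2$ on a subspace of $C_c^\infty$ of codimension at most $2^d\sum_{\rho\le r}\nu_\eps(\rho)$.
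\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eps$ be as in Lemma~\ref{lm:upper}. We have $\nu_\eps(\rho)\le\rho^{-d}|\{W>\eps\rho^{-2}\}|$, and summing a geometric series gives
\[
\sum_{\rho\le r}\nu_\eps(\rho)\le C\int_{\{W>\eps r^{-2}\}}W^{d/2}.
\]
Choosing $r$ with $E/4<r^{-2}\le E$, we obtain \eqref{eq:CLR}. Integration against $\gamma E^{\gamma-1}dE$ gives the upper bound in \eqref{eq:main}. The lower bound is Lemma~\ref{lm:lower}.

It remains to prove the first inequality in \eqref{eq:boxes}. Let $Q$ be counted by $\nu_\eps(r)$, and let $Q'$ be its ancestor of side $Kr$. If $Q'$ is not deep, Lemma~\ref{lm:KO} gives $\eps^mr^{d-2m}\le C(Kr)^{d-2m}$. Since $2m>d$, this is false for a suitable power of two $K$ depending only on $a$. So $Q'$ is deep, and \eqref{eq:deep} yields $\nu_\eps(r)\le(3K)^d\cN^V(-(Kr)^{-2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:discrete}]
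Suppose that $\cN^V(-E)<\infty$ for all $E>0$, and let $r\ge1$ be dyadic. By \eqref{eq:deep}, only finitely many cubes of side $r$ are deep. Lemma~\ref{lm:KO} then gives
\[
\limsup_{|x|\to\infty}\int_{B(x,1)}W^m\le Cr^{d-2m}.
\]
Now let $r\to\infty$ and use H\"older's inequality. Conversely, if $\int_{B(x,1)}W\to0$, then every $\nu_\eps(\rho)$ is finite. As $q$ is bounded below, the first inequality in \eqref{eq:boxes} shows that $\nu_\eps(\rho)=0$ for small $\rho$. The second one then shows that $\cN^V(-r^{-2})<\infty$ for all dyadic $r$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:hardy}]
Take $V=V_0-U$ and $a=2/(\gamma+\frac12)<1$, so that $m=\gamma+\frac32$. Mollifying as in Lemma~\ref{lm:KO}, we have $q_n[\eta u_n]\ge-\int U\eta^2u_n^2$. So \eqref{eq:identity} gives
\[
\int\eta^2u_n^{2+a}\le\int|\nabla\eta|^2u_n^2+\int U\eta^2u_n^2 .
\]
Let $\eta$ be a standard cutoff at scale $R\to\infty$. The first term on the right is at most $CR^{-2+3a/(2+a)}\|u_n\|_{2+a}^2$, which tends to zero. Hence $\int W_n^m\le\int UW_n^{m-1}$. Since $W_n\in L^m$, H\"older's inequality gives $\int W_n^m\le\int U^m$. Let $n\to\infty$ and apply \eqref{eq:main}. The failure for $\gamma<\frac32$ is shown in Section~\ref{sec:wells}.
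\end{proof}

\section{Counting up to the threshold}\label{sec:threshold}

Suppose that $d\le3$ and that $V\le0$ has a bound state. Then $u_n>0$ for large $n$. By Lemma~\ref{lm:harnack} and \eqref{eq:decay}, all sufficiently large ancestors of a given cube have $h>\eps$. Thus $\nu_\eps(r)\ge1$ for all large $r$, and the upper bound in \eqref{eq:boxes} diverges as $r\to\infty$. The same happens on every long annulus around a well. We now replace $W$ by a potential that vanishes on long annuli that do not bind.

In the next lemma $d$ is arbitrary, constants depend only on $d$, and ``binds'' means ``binds at $0$ for the potential $U$''.

\begin{lemma}\label{lm:cover}
Let $U\in L^1_{\rm loc}(\R^d)$ be bounded below, and suppose that $0<D:=\cD^U(0)<\infty$. There is a partition $\cQ$ of $\R^d$ into dyadic cubes with the following properties. If $Q,Q'\in\cQ$ and $Q'$ meets $3Q$, then $C^{-1}r_Q\le r_{Q'}\le Cr_Q$. Moreover, there is a subfamily $\cQ_1\subset\cQ$ of at most $CD$ cubes such that
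\begin{equation}\label{eq:cover}
-\Delta+U+C_*\sum_{Q\in\cQ_1}r_Q^{-2}\one_Q\ge0\qquad\text{on }C_c^\infty(\R^d).
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: the partition.} Let $\ell(x)$ be the supremum of the radii $t$ for which $B(x,t)$ does not bind. This function is finite, bounded below by a positive constant, and $1$-Lipschitz. Let $\cQ$ consist of the maximal dyadic cubes $Q$ for which $9Q$ does not bind. These cubes partition $\R^d$. Since the corresponding dilate of the parent of $Q$ binds,
\begin{equation}\label{eq:whitney}
3r_Q\le\ell(x)\le18\sqrt d\,r_Q\qquad\text{for }x\in3Q,\ Q\in\cQ .
\end{equation}
This gives the comparability of the sides. It also shows that the cubes $3Q$ have bounded overlap.

\emph{Step 2: the centres.} Choose points $x_1,x_2,\dots$ successively as follows. Among the points $x$ for which $B(x,2\ell(x))$ is disjoint from the earlier balls $B(x_i,2\ell(x_i))$, take one at which $\ell$ is at most twice its infimum over these points. The chosen balls are disjoint and bind, so the process ends with a set $X$ of at most $D$ points. Given any $x$, let $i$ be the first index for which $B(x,2\ell(x))$ meets $B(x_i,2\ell(x_i))$. Then $\ell(x_i)\le2\ell(x)$, and therefore
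\begin{equation}\label{eq:near}
\operatorname{dist}(x,X)\le6\ell(x).
\end{equation}

Define nested sets $X_j$, $j\in\mathbb Z$, as follows. Put $X_j=X$ for all very negative $j$, and let $X_j$ be a maximal subset of $X_{j-1}$ with mutual distances at least $2^j$. Every point of $X$ is at distance less than $2^{j+1}$ from $X_j$.

By \eqref{eq:whitney} and \eqref{eq:near}, there is an integer $\kappa=\kappa(d)$, with $2^\kappa\ge18\sqrt d$, such that each $Q\in\cQ$ of side $2^j$ lies in $B(y,2^{j+\kappa})$ for some $y\in X_j$. Assign one such pair $(y,j)$ to $Q$. Each pair is assigned to at most $C$ cubes. By bounded overlap, at most $CD$ cubes have $y\in3Q$. All the other cubes satisfy
\begin{equation}\label{eq:assigned}
Q\subset\{2^j\le|x-y|\le2^{j+\kappa}\},\qquad\ell(y)\le2^{j+\kappa+1}.
\end{equation}
Call $(y,j)$ \emph{admissible} if $y\in X_j$ and $\ell(y)\le2^{j+\kappa+1}$. For fixed $y$, the admissible $j$ form an interval of integers which is bounded below. To an admissible pair we attach the shell
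\[
\Sigma(y,j)=\{2^{j-2}<|x-y|<2^{j+\kappa+2}\}.
\]
On this shell $\ell(x)\le C|x-y|$.

\emph{Step 3: most pairs are isolated.} Let $L=\kappa+5$. Call an admissible pair $(y,j)$ \emph{isolated} if no $x\in X$ satisfies $2^{j-L}\le|x-y|\le2^{j+L}$.

At most $CD$ admissible pairs fail to be isolated. Indeed, given such an $x$, choose $x'\in X_{j-L-2}$ with $|x'-x|<2^{j-L-1}$. Then $0<|x'-y|<2^{j+L+1}$. So one of the points $x',y$, call it $z$, lies in $X_{j-L-2}\setminus X_{j+L+1}$. A given $z\in X$ arises in this way for at most $2L+3$ values of $j$. For each of these, at most $C$ points $y\in X_j$ are within distance $2^{j+L+1}$ of $z$.

Shells of isolated pairs with different centres are disjoint. Suppose to the contrary that $\Sigma(y,j)$ meets $\Sigma(y',j')$, where $y\ne y'$ and $j\le j'$. Then $|y-y'|<2^{j'+\kappa+3}$, and isolation of $(y',j')$ forces $|y-y'|<2^{j'-L}$. Both points lie in $X_j$, so $j<j'-L$. It follows that
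\[
\Sigma(y,j)\subset B(y',2^{j'-L+\kappa+3})=B(y',2^{j'-2}),
\]
which is a contradiction.

\emph{Step 4: the annuli.} For each $y\in X$, go through the admissible $j$ in increasing order. Add consecutive values of $j$ to the current \emph{run} as long as they are isolated and the union of the shells of the run does not bind. If this fails at $j$, close the run, which may be empty. Then discard the values $j,\dots,j+\kappa+3$, and start a new run at $j+\kappa+4$.

There are at most $CD$ failures at pairs that are not isolated. Every other failure produces a binding annulus, namely the union of $\Sigma(y,j)$ and the shells of the run. These annuli are pairwise disjoint: for different centres by Step~3, and for the same centre because of the discarded values. So there are at most $D$ of them. Altogether, at most $CD$ pairs are discarded.

For the same reasons, the nonempty runs give finitely many pairwise disjoint annuli
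\[
A=\{\rho_1<|x-y|<\rho_2\},\qquad\rho_2\le\infty .
\]
None of them binds. This holds also for an infinite run, because test functions have compact support. Call $\{4\rho_1\le|x-y|\le\rho_2/4\}$ the \emph{core} of $A$. A cube that satisfies \eqref{eq:assigned}, and whose pair belongs to a run, lies in the core of that run. Hence the family $\cQ_0$ of those cubes of $\cQ$ that are not contained in a core has at most $CD$ members.

\emph{Step 5: localization.} For each annulus $A$, choose a smooth function $\varphi_A$ that is supported in $\{2\rho_1\le|x-y|\le\rho_2/2\}$, equals $1$ on the core, and satisfies $|\nabla\varphi_A|\le C/|x-y|$. For $Q\in\cQ_0$, choose $\varphi_Q\in C_c^\infty(3Q)$ with $\varphi_Q=1$ on $Q$ and $|\nabla\varphi_Q|\le C/r_Q$. Enumerate all these functions as $\varphi_i$.

We have $\Phi=(\sum_i\varphi_i^2)^{1/2}\ge1$ everywhere. The functions $\chi_i=\varphi_i/\Phi$ satisfy $\sum_i\chi_i^2=1$ and $\sum_i|\nabla\chi_i|^2\le\sum_i|\nabla\varphi_i|^2$. Each $\chi_i$ is supported in an open set that does not bind. The IMS formula therefore gives
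\[
\int\big(|\nabla f|^2+Uf^2\big)
=\sum_i\int\big(|\nabla(\chi_if)|^2+U\chi_i^2f^2-|\nabla\chi_i|^2f^2\big)
\ge-\int\sum_i|\nabla\varphi_i|^2f^2 .
\]
By \eqref{eq:whitney}, bounded overlap, and the bound $\ell(x)\le C|x-y|$ on the shells, $\sum_i|\nabla\varphi_i|^2\le C\ell^{-2}$. A point where $\nabla\varphi_A\ne0$ lies in no core, and hence lies in a cube of $\cQ_0$. So the sum vanishes outside $\bigcup_{Q\in\cQ_0}3Q$. We obtain \eqref{eq:cover} by taking for $\cQ_1$ the cubes of $\cQ$ that meet this union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Test functions with disjoint supports give $\cD^V(\mu)\le\cN^V(\mu)$. For the other inequality, write $\mu=-E$ and assume that $\cD^V(-E/2)<\infty$. By \eqref{eq:approx}, it suffices to bound $\cN^{V_n}(-E)$. Let $U=V_n+E/2$. Since $V_n\ge V$, we have $D=\cD^U(0)\le\cD^V(-E/2)$. If $D=0$, then no ball binds for $U$, and $\cN^{V_n}(-E)=0$.

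If $D>0$, apply Lemma~\ref{lm:cover}. Let $\cQ_2$ consist of the cubes $Q\in\cQ_1$ with $C_*r_Q^{-2}>E/2$, and set
\[
W_*=C_*\sum_{Q\in\cQ_2}r_Q^{-2}\one_Q,\qquad U_*=V_n+E+W_* .
\]
The omitted cubes contribute at most $E/2$ to the potential in \eqref{eq:cover}, so $-\Delta+U_*\ge0$. As $U_*$ is bounded, the Allegretto--Piepenbrink theorem \cite[Theorem C.8.1]{Si2} provides a positive solution of $(-\Delta+U_*)v=0$ on $\R^d$. With $g=f/v$, the identity \eqref{eq:gsr} becomes
\begin{equation}\label{eq:gsr3}
q_n[f]+E\|f\|_2^2=\int\big(v^2|\nabla g|^2-W_*v^2g^2\big).
\end{equation}

Let $Q\in\cQ_2$. Since $V_n\le0$, $E<2C_*r_Q^{-2}$, and neighbouring cubes have comparable sides, we have $U_*\le Cr_Q^{-2}$ on $3Q$. Let $\delta$ be a small dyadic number. Every dyadic $Q'\subset Q$ of side at most $\delta r_Q$ then satisfies $8Q'\subset3Q$, and $-\Delta v+r_{Q'}^{-2}v\ge0$ in $8Q'$. By \eqref{eq:WH} with $s=2$, condition \eqref{eq:RH} holds on all these cubes, with $b=0$ and an absolute constant $\Lambda$.

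Divide $Q$ into $\delta^{-d}$ cubes $Q'$ of side $\delta r_Q$. If $g_{Q'}=0$, Lemma~\ref{lm:poincare} gives
\[
\int_{Q'}W_*v^2g^2\le C_*C_\Lambda\delta^2\int_{Q'}v^2|\nabla g|^2 .
\]
Fix $\delta$ so small that also $C_*C_\Lambda\delta^2\le1$. Then \eqref{eq:gsr3} is nonnegative under at most $C\delta^{-d}D$ linear conditions on $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}, part 2]
The second inequality again follows from disjoint supports. For the first, assume that $\cD^V(\mu)<\infty$ and let $U=V_n-\mu$. If $\cD^U(0)=0$, then $-\Delta+\theta U\ge0$. Otherwise Lemma~\ref{lm:cover} gives
\[
-\Delta+\theta U\ge-(1-\theta)\Delta-C_*\sum_{Q\in\cQ_1}r_Q^{-2}\one_Q .
\]
Divide each $Q\in\cQ_1$ into $C_{d,\theta}$ equal cubes. By the ordinary Poincar\'e inequality, the right side is nonnegative on functions with mean zero on each of them. Thus $\cN^{\theta V_n}(\theta\mu)\le C'_{d,\theta}\cD^V(\mu)$, and we let $n\to\infty$.
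\end{proof}

\section{Narrow wells}\label{sec:wells}

We first show that neither hypothesis of Theorem~\ref{thm:main} can be dropped. Let $d\ge1$ and $0<\gamma\le m-\frac d2$. Take distinct points $y_1,\dots,y_K$ in the unit ball $B$, and for $\delta>0$ set
\[
\psi(x)=\sum_{i=1}^K\big(\delta^2+|x-y_i|^2\big)^{-d/4},\qquad V=\frac{\Delta\psi}\psi-\one_B .
\]
The function $(\delta^2+|x|^2)^{-b}$, $b>0$, is superharmonic when $b\le(d-2)/2$. Hence $V\le0$ if $d\ge4$. In every dimension,
\[
q[f]=\int\psi^2|\nabla(f/\psi)|^2-\int_Bf^2 .
\]
So a cube $Q$ can be deep only if $r_Q>1$ and $3Q$ meets $B$. By \eqref{eq:deepsum}, $\int W^{\gamma+d/2}$ is bounded independently of $K$ and $\delta$.

On the other hand, choose $\chi_i\in C_c^\infty(B)$ with disjoint supports and with $\chi_i=1$ near $y_i$. Then
\[
\frac{q[\chi_i\psi]}{\|\chi_i\psi\|_2^2}=\frac{\int\psi^2|\nabla\chi_i|^2}{\int\psi^2\chi_i^2}-1 .
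\]
As $\delta\to0$, the numerator on the right stays bounded and the denominator diverges. For small $\delta$ we therefore have $\cN^V(-\frac12)\ge K$ and $S_\gamma(V)\ge2^{-\gamma}K$. As $K$ is arbitrary, the upper bound in \eqref{eq:main} fails for attractive potentials when $d\ge4$, and for real potentials in every dimension. The cause is that the wells trap their states in regions much smaller than the scale $|E_j|^{-1/2}$. Lemma~\ref{lm:harnack} rules this out for attractive potentials when $d\le3$.

Finally, we complete the proof of Corollary~\ref{cor:hardy} with a resonant well in $\R^3$. Let
\[
\psi=(1+|x|^2)^{-1/2},\qquad V_0=\frac{\Delta\psi}{\psi}=-\frac3{(1+|x|^2)^2},\qquad U=\lambda\one_B .
\]
Then $-\Delta+V_0\ge0$ by \eqref{eq:gsr}. Take $f=\psi\,\eta(\cdot/R)$, where $\eta\in C_c^\infty(\R^3)$ equals $1$ on $B$ and $R\ge1$. For the potential $V_0-U$ we have $q[f]\le C/R-c\lambda$ and $\|f\|_2^2\le CR$. Choosing $R$ to be a large multiple of $1/\lambda$ gives $S_\gamma(V_0-U)\ge c\lambda^{2\gamma}$ for small $\lambda$. If $\gamma<\frac32$, this is not bounded by a multiple of $\int U^{\gamma+3/2}=|B|\lambda^{\gamma+3/2}$.

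\end{document}
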